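# Cutoff for mixtures of permuted Markov chains: a sharp criterion in the reversible case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk on the sum of two electrical networks, one of which is relabelled by a uniform permutation. Dubail proved cutoff at the entropic time when degrees, conductances and mixing weights are all of order one. We remove these bounds and keep only a weighted form of his assumption on connected components. We then give a necessary and sufficient condition for cutoff from a typical state, at times beyond a relaxation time attached to the stronger network. The condition compares the first two moments of an explicit information variable. We also bound the mixing time from every state. These bounds contain Dubail's theorem and give uniform cutoff for superpositions of graphs with comparable degrees $n^{o(1)}$.

## 1 Models and main results

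### 1.1 A cutoff criterion for mixtures of reversible chains

Let $c_1,c_2$ be the conductances of two networks on $[n]$, that is, two symmetric nonnegative matrices. Write $c_i(x)=\sum_y c_i(x,y)$ and let $L_i$ be the Laplacian of $c_i$. For a uniform permutation $\sigma$, put
$$c^*(x,y)=c_1(x,y)+c_2(\sigma x,\sigma y).$$
The weights $\alpha,\beta$ of [8] are absorbed in $c_1,c_2$. Let $X$ be the random walk on this network, $P$ its transition matrix and $\pi(x)\propto c^*(x)$ its reversible law. Set
$$d_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad t_{\rm mix}(x,\varepsilon)=\inf\{t:d_x(t)<\varepsilon\}.$$

Dubail [8, Theorem 1.1] assumes that degrees and nonzero conductances are of order one, and that the components of the two networks have at least three and two vertices respectively. He proves that with high probability (w.h.p.), $t_{\rm mix}(x,\varepsilon)=\log n/h+O(\sqrt{\log n})$ for all $x$, with $h\asymp1$.

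We make a single assumption. Put $a=2\max_xc_2(x)>0$.

> **(H)** There are a constant $\delta>0$ and a pair $(k_1,k_2)\in\{(2,1),(1,2)\}$ such that $c_i(S,S^c)\ge\delta a$ whenever $1\le|S|\le k_i$, for $i=1,2$.

Thus the second network is the weaker one, and its total conductances $c_2(x)$ are comparable. There is no upper bound on $c_1$, no bound on degrees, and no lower bound on individual conductances.

The criterion involves two deterministic stochastic matrices,
$$Q_1=(\mathrm{Id}+L_1/a)^{-1},\qquad Q_2=\mathrm{Id}-L_2/a .$$
The first runs the walk with jump rates $c_1$ for an exponential time of rate $a$. The second makes a lazy step in the other network. A trajectory of $X$ can be cut into *rounds*, each made of one step of each kind. Define
$$H=-\frac1n\sum_{i,x,y}Q_i(x,y)\log Q_i(x,y),\qquad V=\frac1n\sum_{i,x,y}Q_i(x,y)\log^2Q_i(x,y),$$
$$\theta=\frac1{na}\sum_x\big(c_1(x)+c_2(x)\big),\qquad t_{\rm loc}=\sup_{f\ne0}\frac{\sum_xc_1(x)f(x)^2}{\langle f,(a+L_1)f\rangle}.$$
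Here $\theta$ is the mean number of steps of $X$ in a round. The time $t_{\rm loc}$ is the inverse principal eigenvalue of the first network with killing at rate $a$. W.h.p. the relaxation time of $X$ is $O(t_{\rm loc})$.

Let $\mathfrak h$ be the asymptotic entropy per round on the quasi-tree, defined in Proposition 3.2. It is deterministic and satisfies $\mathfrak h\asymp H$. The entropic time is
$$t_*=\theta\log n/\mathfrak h .$$

**Theorem 1.1.** *Assume (H), and let $x$ be a uniform state independent of $\sigma$. The following are equivalent.*

*(a) $V=o(H\log n)$ and $t_{\rm loc}=o(t_*)$.*

*(b) In probability, $t_{\rm mix}(x,1/2)/t_{\rm loc}\to\infty$ and $t_{\rm mix}(x,\varepsilon)/t_{\rm mix}(x,1/2)\to1$ for every $\varepsilon\in(0,1)$.*

*When they hold, $t_{\rm mix}(x,\varepsilon)/t_*\to1$ in probability for every $\varepsilon\in(0,1)$.*

Arbitrary starting states require a few more parameters. Let $H^+$ be the largest entropy of a row of $Q_1$ or $Q_2$, and put
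$$\theta^+=\max_x\frac1a\sum_yQ_1(x,y)c_1(y),\qquad \kappa=\min_i\max_{x\ne y}Q_i(x,y),$$
$$\Lambda=1+\frac{\log\log n}{\log(1/\kappa)},\qquad \omega=\sqrt{\frac V{H\log n}}+\sqrt{\frac{t_{\rm loc}}{t_*}} .$$
Since $\kappa\le1/2$, we always have $\Lambda=O(\log\log n)$. *Worst-case cutoff* means that $\max_xt_{\rm mix}(x,\varepsilon)/\max_xt_{\rm mix}(x,1/2)\to1$ in probability for every $\varepsilon$.

**Theorem 1.2.** *Assume (H). For every $\varepsilon\in(0,1)$ there is $C=C(\delta,\varepsilon)$ such that w.h.p.*
$$\max_xt_{\rm mix}(x,\varepsilon)\le t_*(1+C\omega)+C\Lambda\theta^+,$$
$$\min_xt_{\rm mix}(x,1-\varepsilon)\ge t_*\Big(1-C\omega-C\frac{\Lambda H^+}{\log n}\Big).$$
*Moreover, if $\Lambda\theta^+=o(t_*)$, then worst-case cutoff holds if and only if $V=o(H\log n)$.*

In the setting of [8], the quantities $H,H^+,V,\theta,\theta^+,t_{\rm loc}$ are all of order one (see Section 8). Theorem 1.2 then returns the result of [8] with its window $\sqrt{\log n}$.

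**Remark.** If the totals $c_1(x)$ are comparable, then $\theta\asymp t_{\rm loc}\asymp\theta^+$. Since $V\ge H^2/2$, condition (a) then reduces to $V=o(H\log n)$. When $t_{\rm loc}$ is at least of order $t_*$, we only show that the typical mixing time is $O(t_{\rm loc})$. In that regime cutoff may depend on the first network alone, and we give no criterion.

**Remark.** The condition on $V$ can fail under a very small perturbation. In the setting of [8], add $1/(n\log n)$ to every entry of $c_1$. Then $Q_1$ acquires a uniform component of weight $\asymp1/\log n$, so $H\asymp1$ and $V\asymp\log n$. The relaxation time stays bounded and the mixing time stays of order $\log n$, but there is no cutoff.

### 1.2 Superpositions of graphs

Let $G_1,G_2$ be graphs on $[n]$ with edge weights in $[\delta,1]$, the degrees of $G_i$ lying in $[\delta\Delta_i,\Delta_i]$. Suppose that the components have at least three vertices in one graph and at least two in the other. Multiply the weights by arbitrary $\alpha=\alpha_n$ and $\beta=\beta_n$ respectively, and number the graphs so that $\alpha\Delta_1\ge\beta\Delta_2$. Then $\theta\asymp\alpha\Delta_1/(\beta\Delta_2)$.

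**Corollary 1.3.** *Suppose that $G_1$ is connected or that $\theta\le\sqrt{\log n}$.*

*(i) If $H=o(\log n)$, worst-case cutoff holds if and only if $V=o(H\log n)$. If $H\asymp\log n$, the worst-case mixing time is w.h.p. $O(\theta)$.*

*(ii) If $H^+=o(\log n)$, then for every $\varepsilon$, w.h.p. $t_{\rm mix}(x,\varepsilon)=(1+o(1))t_*$ uniformly in $x$. This applies in particular when $\theta\log(2\Delta_1)+\log\Delta_2=o(\log n)$.*

For $\alpha=\beta$ and $\Delta_1\asymp\Delta_2$, this gives uniform cutoff for all degrees $n^{o(1)}$, while polynomial degrees give a bounded mixing time. The next result shows that the term $\Lambda\theta^+$ cannot be dropped from Theorem 1.2.

**Proposition 1.4.** *For every $M$ there are networks satisfying (H) and (a), with $\Lambda H^+=O(\log n)$, for which w.h.p. $\max_xt_{\rm mix}(x,1/2)\ge Mt_*$.*

### 1.3 Related works

Hermon, Sly and Sousi [10] proved cutoff for bounded-degree graphs with an added random matching, and introduced quasi-trees. Dubail extended this to two networks [8] and to non-reversible mixtures [9], with bounded degrees and weights. Ben-Hamou and Peres [5] treat a chain that alternates a fixed kernel with a random permutation.

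Baran, Hermon, Šarković and Sousi [2] give the matching a small weight $\beta$. They obtain cutoff for connected bounded-degree graphs when $\beta\gg\log\log n/\log n$, and in wider ranges under growth assumptions. They conjecture that $\beta\gg1/\log n$ suffices, and they discuss a condition on the entropy of the first added edge crossed. That range is a special case of Corollary 1.3(ii).

We borrow several ideas. The entropic method comes from [6, 7], and the use of many walks in one environment from [4, 7]. Starr's maximal inequality was brought to mixing times in [3] and is also behind the argument of [2]. Bounding a variance through a defect of additivity follows Mathieu and Sisto [12]. The lower bound on $\mathfrak h$ uses entropy increments as in [11]. The counting in Section 7 is in the spirit of the entropy inequalities of [1], and the signed Cheeger argument is Trevisan's [14].

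### 1.4 Proof outline

**Change of clock.** We count time in rounds. The resulting chain has a spectral gap of order one, whatever the relative strength of the networks.

**Analysis on the quasi-tree.** The information of the endpoint is additive up to a small defect, so its variance after $k$ rounds is $O(kV)$. When $V$ is of order $H\log n$, a bounded number of unlikely steps can supply information $\log n$, and this destroys cutoff.

**Comparison by sampling.** We couple almost $n$ independent walks with walks on the quasi-tree and count their distinct endpoints. The loss is polynomial in the number of rounds and does not involve the degrees. Logarithmically many further rounds make up for it.

### 1.5 Organisation of the paper

Section 2 defines the alternating chain and quasi-trees. Section 3 states the main estimates and deduces the theorems. Sections 4 and 5 analyse the quasi-tree, and Section 6 returns to the finite chain. Section 7 proves the spectral estimates and uses only Section 2. Section 8 proves the results of Section 1.2.

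## 2 The alternating chain, quasi-trees

**Basic notation.** Constants $c,C>0$ depend only on $\delta$, and $C(\eta)$ may also depend on $\eta$. Inner products refer to counting measure. We write $\mathbf P$ for the law given the environment and $\mathbb P$ for the averaged law. Non-integer times are rounded. We put $K=\log n/H$, so that $t_*\asymp\theta K$.

### 2.1 First estimates

The matrices $Q_i$ are symmetric, stochastic and positive semidefinite. They satisfy
$$Q_i(S,S^c)\ge c\qquad(1\le|S|\le k_i).\tag{2.1}$$
For $Q_2$ this is (H). For $Q_1$, put $g=Q_1\mathbf 1_S$, so that $Q_1(S,S^c)=\|\mathbf 1_S-g\|^2+\langle g,L_1g\rangle/a$. If the first term is below $1/16$, then $g\ge3/4$ on $S$ and $g\le1/4$ elsewhere. The second term is then at least $\delta/4$.

By (2.1), every row of $Q_i$ has off-diagonal mass at least $c$. Entries below $n^{-3}$ contribute $O(n^{-2}\log^2n)$ to $V$. Hence
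$$c\le c\log(1/\kappa)\le H\le2\min(H^+,\log n),\qquad H^2/2\le V\le CH\log n.\tag{2.2}$$

Next, $t_{\rm loc}$ is the top eigenvalue of the nonnegative matrix $a^{-1}Q_1\,\mathrm{diag}(c_1)$, whose largest row sum is $\theta^+$. Testing its definition on constants, and viewing $c_1$ as the vector $(c_1(x))_x$, we get
$$c\le\theta\le Ct_{\rm loc},\qquad t_{\rm loc}\le\theta^+,\qquad\langle c_1,Q_1c_1\rangle\le na^2\theta t_{\rm loc}.\tag{2.3}$$

**Lemma 2.1.** *Let $R_1,R_2$ be positive semidefinite contractions of a Hilbert space. If $\langle f,(2-R_1-R_2)f\rangle\ge\gamma\|f\|^2$ for all $f$, then $\|R_1R_2\|^2\le1-\gamma/3$.*

*Proof.* Put $\mathcal E_i(f)=\langle f,(1-R_i)f\rangle$ and $g=R_2f$. Then $\|f-g\|^2\le\mathcal E_2(f)$, so $\mathcal E_1(f)\le2\mathcal E_1(g)+2\mathcal E_2(f)$. Therefore
$$\|f\|^2-\|R_1g\|^2\ge\mathcal E_2(f)+\mathcal E_1(g)\ge(\mathcal E_1(f)+\mathcal E_2(f))/3.\qquad\square$$

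### 2.2 The alternating chain

The walk $X$ is the jump chain of the continuous-time walk with rates $c^*$, loops being counted as jumps. We realise this walk with a Poisson clock of rate $a$. Between rings it jumps at rates $c_1$. At a ring it jumps from $x$ to $y$ with probability $c_2(\sigma x,\sigma y)/a$, and otherwise does nothing. A round is a waiting period together with the ring that ends it.

Let $Z_0=X_0$, and let $Z_{2k-1},Z_{2k}$ be the positions just before and just after the $k$-th ring. The steps of $Z$ alternate between *colour 1*, with kernel $Q_1$, and *colour 2*, with kernel $Q_2^\sigma(x,y)=Q_2(\sigma x,\sigma y)$. Each step is marked with its number of jumps. Let $T_k$ be the number of jumps in the first $k$ rounds, so that $X_{T_k}=Z_{2k}$.

Write $p_{u,v}$ for the kernel of $Z$ between times $u$ and $v$, and define
$$I_{u,v}=-\log p_{u,v}(Z_u,Z_v),\qquad I_u=I_{0,u},\qquad\xi_u=I_{u-1,u}.$$
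We have $I_{u,w}\le I_{u,v}+I_{v,w}$. The uniform law is stationary for $Z$, and from it
$$\mathbf E(\xi_1+\xi_2)=H,\quad\mathbf E(\xi_1^2+\xi_2^2)=V,\quad\mathbf ET_1=\theta,\quad\mathbf ET_1^2\le C\theta t_{\rm loc}.\tag{2.4}$$
For the last bound, let $J$ be the number of jumps before the first ring. Summing over jumps the expected number of later ones gives $\mathbf E\binom J2=\langle c_1,Q_1c_1\rangle/(na^2)$, and (2.3) applies.

### 2.3 Quasi-trees

Take the $n$-regular tree and colour its nodes 1 and 2 alternately. The *vertices* of a quasi-tree are the edges of this tree. The $n$ vertices around a node form a *block*, and each block is labelled bijectively by $[n]$. A vertex thus lies in one block of each colour and has one label of each colour.

A step of colour $i$ moves inside the block of colour $i$, according to $Q_i$ on the labels and with the same marks as above. We keep the notation $Z,T_k,I_{u,v},\xi_u$. Removing a vertex leaves two *branches*. The *geodesic* between two vertices consists of these vertices and of those that separate them.

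The random quasi-tree $\mathcal G$ has a root $o$ and independent uniform labellings of its blocks. In the finite chain, state $x$ has labels $x$ and $\sigma x$. The *covering quasi-tree* is the one in which all pairs of labels have this form. Its walk projects onto the finite chain $Z$.

## 3 The entropic method: main arguments

### 3.1 Expansion, entropy and comparison

**Proposition 3.1.** *There is a constant $\rho<1$ such that w.h.p.:*

*(i) $\|Q_1Q_2^\sigma\|\le\rho^2$ on functions of zero sum;*

*(ii) the absolute spectral gap of $P$ is at least $c/t_{\rm loc}$.*

Suppose (i) holds and $Z_0$ is uniform. Let $F$ depend on the trajectory up to step $u$, and $F'$ on the trajectory from step $v\ge u$ on. Conditioning on $Z_u$ and $Z_v$ gives
$$|\mathrm{Cov}(F,F')|\le C\rho^{v-u}\sqrt{\mathrm{Var}F\;\mathrm{Var}F'}.\tag{3.1}$$
So for functions of non-overlapping time intervals, the variance of the sum is at most $C$ times the sum of the variances.

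**Proposition 3.2.** *On $\mathcal G$, the limit $\mathfrak h=\lim_k\mathbb EI_{2k}/k$ exists, and $cH\le\mathfrak h\le H$. For all $k\ge1$,*
$$\mathbb E(I_{2k}-k\mathfrak h)^2\le CkV,\qquad\mathbb E(T_k-k\theta)^2\le Ck\theta t_{\rm loc}.$$

**Proposition 3.3.** *Suppose that $K\to\infty$ and $V\ge\gamma_0H\log n$ for a constant $\gamma_0>0$. For every $\gamma>0$ there is $\gamma'>0$ such that, with $\ell=\lceil\gamma K\rceil$, w.h.p. $\mathbf P_o(I_{2\ell}>\log n)\ge\gamma'$ on $\mathcal G$.*

To state the comparison, fix constants $\eta\in(0,1)$ and $b\in[0,1]$. Let $1\le\ell\le\ell'=O(\log n)$ and $N\ge\sqrt n$ be integers, and let $\mathcal C$ be an event depending only on $T_1,\dots,T_{\ell'}$. On $\mathcal G$ put
$$p_+=\mathbb P\big(\mathbf P_o(I_{2\ell}\le\log n\text{ or }\mathcal C)>b\big),$$
$$p_-=\mathbb P\big(\mathbf P_o(I_{2\ell}>\log(\eta N)\text{ or }\mathcal C)>b\big).$$
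In the finite chain, for $E\subset[n]$, call a state $z$

- *$E$-good* if $\mathbf P_z(Z_{2\ell}\in E\text{ or }\mathcal C)\le b+5\eta$;
- *confined* if $\mathbf P_z(I_{2\ell}>\log(2N)\text{ or }\mathcal C)\le2b+10\eta$.

**Proposition 3.4.** *There are constants $q_1>0$ and $C(\eta)$ with the following properties.*

*(i) Let $x$ be uniform and $N\le n/(C(\eta)\ell'^5)$. With probability at least $1-p_+-1/\ell-o(1)$, the state $x$ is $E$-good for all $E$ with $|E|<\eta N$. With probability at least $1-p_--1/\ell-o(1)$, it is confined.*

*(ii) Let $m=\lceil\log^2n\rceil$, $s=\lceil C(\eta)\Lambda\rceil$ and $N\le n/(C(\eta)m(\ell'+s)^4)$. If $p_+\le q_1$, then w.h.p.*
$$\mathbf P_x(Z_{2s}\text{ is }E\text{-good})\ge q_1\quad\text{for all }x\text{ and all }E\text{ with }|E|\le q_1\eta mN.$$
*If $p_-\le q_1$, then w.h.p. $\mathbf P_x(Z_{2s}\text{ is confined})\ge q_1$ for all $x$.*

### 3.2 From rounds to total variation

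**Lemma 3.5.** *Suppose the conclusions of Proposition 3.1 hold. For $D\subset[n]$ and $j\ge0$ there is a set $E$ with $|E|\le n\rho^{4j}/\eta^2$ such that, for all $z,\ell,t$ and all $t'\ge t+C(\eta)t_{\rm loc}$,*
$$|P^{t'}(z,D)-\pi(D)|\le\mathbf P_z(Z_{2\ell}\in E\text{ or }T_{\ell+j}>t)+3\eta.$$

*Proof.* Starr's inequality [13] (see also [3, Section 2]) states that $\|\sup_k|P^{2k}f|\|_{L^2(\pi)}\le2\|f\|_{L^2(\pi)}$ for a reversible chain. Apply it to $P^{t_1}f$ and $P^{t_1+1}f$, where $f=\mathbf 1_D-\pi(D)$ and $t_1=C(\eta)t_{\rm loc}$. By the spectral gap, the set
$$G=\{y:|P^u(y,D)-\pi(D)|\le\eta\text{ for all }u\ge t_1\}$$
has $\pi(G)\ge1/2$.

Start from a uniform state and take $k=\lceil Ct_{\rm loc}/(\eta\theta)\rceil$. The number of jumps into $G$ during $k$ rounds has mean $k\theta\pi(G)$, and $T_k$ has mean $k\theta$. Both have variance at most $Ck\theta t_{\rm loc}$, by (2.4) and (3.1). By Chebyshev's inequality, the function
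$$g(y)=\mathbf P_y(X\text{ avoids }G\text{ up to time }2k\theta)$$
has average at most $\eta$.

Let $E=\{(Q_1Q_2^\sigma)^jg>2\eta\}$. Proposition 3.1(i) gives the bound on $|E|$. From $z$, the walk hits $G$ by time $t+2k\theta$, except with probability at most $\mathbf P_z(Z_{2\ell}\in E\text{ or }T_{\ell+j}>t)+2\eta$. The strong Markov property concludes the proof. $\square$

**Lemma 3.6.** *For all $\sigma,x,t,\lambda$ and $\ell\ge1$,*
$$d_x(t)\ge\mathbf P_x(\exists k\le\ell:\ I_{2k}\le\lambda,\ T_k>t)-C\Big(\ell+\frac{t_{\rm loc}}\theta\Big)\Big(\frac{e^\lambda}n\Big)^{1/3}.$$

*Proof.* We may assume $e^\lambda<n$. Define $r$ by $e^{-r}=(e^\lambda/n)^{1/3}$. Since the kernels are doubly stochastic, $e^{I_u}$ is a supermartingale in reversed time. Hence for each $k$,
$$\mathbf P_x\Big(\max_{u\le2k}I_u>I_{2k}+r\Big)\le e^{-r}.$$
Let $D$ be the set of $y$ such that $p_{0,u}(x,y)\ge e^{-\lambda-r}$ for some $u\le2\ell$. Then $|D|\le(2\ell+1)e^{\lambda+r}$.

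Let $Y$ be the position just before the first ring strictly after the $t$-th jump. Given $X_t$, its law is $Q_1(X_t,\cdot)$. If $T_k>t$, then $Y=Z_u$ for some $u\le2k$. So $\mathbf P_x(Y\in D)$ is at least the probability in the statement minus $\ell e^{-r}$.

On the other hand, $\mathbf P_x(Y\in D)\le d_x(t)+\pi Q_1(D)$. By Cauchy–Schwarz and (2.3), $\pi Q_1(D)\le C(|D|t_{\rm loc}/(n\theta))^{1/2}$. The lemma follows. $\square$

### 3.3 Proof of Theorems 1.1 and 1.2

We treat two cases together. In the *typical case*, $x$ is uniform and $s=0$. In the *worst case*, $x$ is arbitrary and $s$ is as in Proposition 3.4(ii). Choose $R=R(\eta)$ with $(1-q_1)^R\le\eta$.

**A general upper bound.** Given $\ell$ and $t$, put
$$j=\lceil C(\eta)\log(\ell+s+1)\rceil,\qquad\ell'=\ell+j,\qquad\mathcal C=\{T_{\ell'}>t\}.$$
Take $N$ as large as Proposition 3.4 allows. If the constant in $j$ is large, the sets $E$ of Lemma 3.5 are small enough for that proposition. In the typical case we obtain
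$$d_x(t+C(\eta)t_{\rm loc})\le b+8\eta\quad\text{with probability at least }1-p_+-1/\ell-o(1).\tag{3.2}$$

In the worst case, suppose $p_+\le q_1$. From any $x$, one of $Z_{2s},Z_{4s},\dots,Z_{2Rs}$ is $E$-good with probability at least $1-\eta$. A round has on average at most $\theta^++1$ jumps, wherever it starts. So $T_{Rs}\le C(\eta)\Lambda\theta^+$ with probability at least $1-\eta$. Restarting at the first of these states that is $E$-good gives
$$\max_xd_x(t+C(\eta)\Lambda\theta^+)\le b+10\eta\quad\text{w.h.p.}\tag{3.3}$$

**Upper bounds on the mixing time.** Take $b=\eta=\varepsilon/20$, a large constant $M$, and
$$\ell=\lceil(\log n+M\sqrt{KV})/\mathfrak h\rceil,\qquad t=\theta\ell'+M\sqrt{\theta t_{\rm loc}\ell'}.$$
By (2.2), $cM\le\ell\le CMK$. Proposition 3.2, with the inequalities of Chebyshev and Markov, gives $p_+\le C/(M\eta)$. Fix $M$ so that $p_+$ and $1/\ell$ are small.

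Since $\omega\ge(2K)^{-1/2}$, we have $t\le t_*(1+C(\varepsilon)\omega)+C(\varepsilon)s\theta^+$. So (3.3) proves the upper bound of Theorem 1.2, and (3.2) gives
$$t_{\rm mix}(x,\varepsilon)\le t_*(1+C(\varepsilon)\omega)+C(\varepsilon)t_{\rm loc}\quad\text{with probability at least }1-\varepsilon-o(1).\tag{3.4}$$

**Lower bounds on the mixing time.** Put $\Gamma=\log(K+2)$ in the typical case and $\Gamma=\Lambda H^+$ in the worst case. By (2.2), $\Gamma\le C\omega\log n$ in the first case and $\Gamma\ge c\log\log n$ in the second. Take $b=\eta=\varepsilon/20$ and
$$N=\lfloor ne^{-M\Gamma}\rfloor,\qquad\ell=\ell'=\Big\lfloor\frac{\log(\eta N)-M\sqrt{KV}}{\mathfrak h}\Big\rfloor,$$
$$t=\theta\ell-M\sqrt{\theta t_{\rm loc}\ell},\qquad\mathcal C=\{T_\ell\le t\}.$$

We may assume that $\omega+\Gamma/\log n$ is small in terms of $\varepsilon$ and $M$, since otherwise the bounds to be proved are empty for large $C$. Then $N\ge\sqrt n$, the integer $\ell\asymp K$ is large, and $t_{\rm loc}/\theta\le C\ell$. Moreover $t\ge t_*(1-C(\varepsilon,M)(\omega+\Gamma/\log n))$. Proposition 3.2 gives $p_-\le C/(M^2\eta)$, and Proposition 3.4 applies for large $M$.

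If $x$ is confined in the typical case, Lemma 3.6 with $\lambda=\log(2N)$ gives $d_x(t)\ge1-12\eta-C\ell(K+2)^{-M/3}\ge1-\varepsilon$. Hence
$$t_{\rm mix}(x,1-\varepsilon)\ge t_*(1-C(\varepsilon)\omega)\quad\text{with probability at least }1-\varepsilon-o(1).\tag{3.5}$$

In the worst case, with probability at least $1-2\eta$ the walk reaches a confined state at the end of one of the first $Rs$ rounds, and $\sum_{u\le2Rs}\xi_u\le2RsH^+/\eta$. By subadditivity of $I$, the event of Lemma 3.6 then has probability at least $1-14\eta$, with horizon $\ell+Rs$ and
$$\lambda=\log(2N)+2RsH^+/\eta\le\log n-(M-C(\eta))\Gamma.$$
The error term of that lemma is $o(1)$ for large $M$. This proves the lower bound of Theorem 1.2.

**The criterion.** Condition (a) says that $\omega\to0$. By (3.4) and (3.5), it implies (b) and the last assertion of Theorem 1.1. If also $\Lambda\theta^+=o(t_*)$, the upper bound of Theorem 1.2 and (3.5) give worst-case cutoff.

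For the converses, note that (b) and (3.4) force $t_{\rm loc}=o(t_*)$. So does the assumption $\Lambda\theta^+=o(t_*)$, by (2.3). In both cases $K\to\infty$. Suppose that $V\ge\gamma_0H\log n$ along a subsequence.

Fix $\sigma$ as in Proposition 3.1, start from a uniform state, and let $\ell=\lfloor K/32\rfloor$. By Markov's inequality, $I_{2\ell}\le\frac12\log n$ with probability at least $15/16$. By (3.1), $T_\ell>\theta\ell/2$ with probability $1-o(1)$. Lemma 3.6 shows that the average of $d_x(\theta\ell/2)$ is at least $7/8$. Thus at least half of the states satisfy $t_{\rm mix}(x,1/2)\ge\theta K/100$.

Now apply Proposition 3.3 with $\gamma=1/1000$. Use the general upper bound with $\ell=\lceil\gamma K\rceil$, $t=2\theta\ell'$, $b=1-\gamma'/2$ and $\eta=\gamma'/40$. Here $j=o(K)$ and $\mathbb P(\mathcal C)\to0$, so $p_+\to0$. By (3.2), w.h.p. $t_{\rm mix}(x,1-\gamma'/5)\le\theta K/400$ for uniform $x$, which contradicts (b). If $\Lambda\theta^+=o(t_*)$, then (3.3) gives the same bound for all $x$, which rules out worst-case cutoff. $\square$

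## 4 Analysis on the quasi-tree I: escape probabilities

**Lemma 4.1.** *There are constants $\rho<1$ and $q>0$ such that, on every quasi-tree and for either initial colour:*

*(i) $p_{0,u}(v,w)\le C\rho^u$ for all vertices $v,w$;*

*(ii) $\mathbf P_v(Z_u\ne v\text{ for all }u\ge1)\ge q$ for every vertex $v$.*

*Proof.* A finite nonempty set $S$ of vertices is a set of edges of a tree, so it meets at least $|S|+1$ blocks. At most $|S|/(k_i+1)$ blocks of colour $i$ contain more than $k_i$ points of $S$. Hence at least $|S|/6+1$ blocks meet $S$ in a set to which (2.1) applies. Cheeger's inequality then gives the hypothesis of Lemma 2.1 for the two step operators, with $\gamma\ge c$. This proves (i).

For (ii), keep only $v$ and the branch entered by the first step, and let steps of the other colour stay put at $v$. The count above loses at most one block, so (i) also holds for this walk. Its number of visits to $v$ at even times is geometric, with mean the inverse of the probability in (ii). That mean is bounded by (i). $\square$

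We take the same $\rho$ here and in Proposition 3.1. For a walk of length $u$, call $\tau$ a *cut time* if $Z_\tau$ is visited exactly once during $[0,u]$. Then $Z_\tau$ lies on the geodesic from $Z_0$ to $Z_u$. Indeed, the walk enters and leaves it by steps of different colours, hence through different branches.

**Lemma 4.2.** *On every quasi-tree, for $j+v\le u$, the conditional probability given the first $j$ steps that $(j,j+v]$ contains no cut time is at most $Cue^{-c\sqrt v}$.*

*Proof.* Let $r=\lfloor\sqrt{v/2}\rfloor$ and consider $r$ consecutive windows of length $2r$ after time $j$. By Lemma 4.1(i), the walk finds a new vertex in the first half of a window with conditional probability at least $1-Cu\rho^r$. We may assume $Cu\rho^r\le q/2$, as the bound is trivial otherwise.

The first new vertex is not revisited in the next $r$ steps with probability at least $q$. So some window contains such a vertex, except with probability $(1-q/2)^r$. The probability that one of these at most $r$ vertices is revisited after more than $r$ steps is at most $Cr\rho^r$. $\square$

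Call a function *local* if it depends on a portion of the marked path and on a finite-radius neighbourhood of that portion.

**Lemma 4.3.** *Under $\mathbb P$, for any fixed sequence of colours, $\mathcal G$ rerooted at the position of the walk has the law of $\mathcal G$. Seen from there, the reversed path is a walk with the reversed colours. For the alternating walk, (3.1) holds for square-integrable local functions.*

*Proof.* Fix $n$ and replace each network by $\nu$ disjoint copies of itself. Hypothesis (H) is preserved, so Proposition 3.1(i) holds with probability tending to one as $\nu\to\infty$. In this finite model all three assertions hold from a uniform start.

As $\nu\to\infty$, the balls of any fixed radius around two independent uniform states converge in law to those of two independent copies of $\mathcal G$. So the empirical distribution of balls converges in probability. There are finitely many possible balls of each radius, so the expectations and covariances in question converge to their values under $\mathbb P$. $\square$

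## 5 Analysis on the quasi-tree II: concentration of entropy

### 5.1 The defect of additivity

For $0<k<u$, put
$$\Psi_{k,u}=I_{0,k}+I_{k,u}-I_{0,u}\ge0.$$
This is minus the logarithm of the conditional probability of $Z_k$ given $Z_0,Z_u$ and the environment. If $g$ is any sub-probability determined by these same data, then $\mathbb E[g(Z_k)e^{\Psi_{k,u}}]\le1$. Consequently
$$\Psi_{k,u}=-\log g(Z_k)+\zeta,\qquad\mathbb E\zeta\le0,\qquad\mathbb P(\zeta>r)\le e^{-r}.\tag{5.1}$$

**Lemma 5.1.** *For either initial colour, $\mathbb E\Psi_{k,u}\le CH\log^2u$ and $\mathbb E\Psi_{k,u}^2\le CV\log^4u$.*

*Proof.* Take $g(y)=(u+1)^{-2}\sum_v\sum_{j\le k}p_{j,k}(v,y)$, where $v$ runs over the geodesic from $Z_0$ to $Z_u$. Let $\tau$ be the last cut time in $[0,k]$, or $0$ if there is none. Since $Z_\tau$ is on the geodesic,
$$-\log g(Z_k)\le2\log(u+1)+\sum_{j\le k}\xi_j\mathbf 1_{\tau<j}.$$
If $\tau<j$, there is no cut time in $(j,k]$. As $\xi_j$ is known at time $j$, Lemma 4.2 gives, for $p=1,2$,
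$$\|\xi_j\mathbf 1_{\tau<j}\|_p\le\|\xi_j\|_p\min\big(1,Cue^{-c\sqrt{k-j}}\big)^{1/p}.$$
The last factors sum to at most $C\log^2u$. Conclude with (5.1), (2.4) and $H\ge c$. $\square$

### 5.2 Proof of Proposition 3.2

The bound on $T_k$ follows from (2.4) and Lemma 4.3. The sequence $e_k=\mathbb EI_{2k}$ is subadditive, so $\mathfrak h=\inf_ke_k/k\le H$ exists. Lemma 5.1 gives $2e_k-e_{2k}\le CH\log^2(4k)$. Summing along $k,2k,4k,\dots$ yields
$$0\le e_k-k\mathfrak h\le CH\log^2(4k)\le C\sqrt{kV}.$$

For the variance, bisect $[0,u]$ repeatedly down to single steps. This writes $I_u$ as $\sum_j\xi_j$ minus one defect for each bisected interval. At depth $d$ there are at most $2^d$ non-overlapping intervals, of length at most $\lceil2^{-d}u\rceil$. Lemmas 4.3 and 5.1 give
$$\sqrt{\mathrm{Var}\,I_u}\le C\sqrt{uV}+C\sqrt V\sum_{2^d\le u}2^{d/2}\log^2(2+2^{-d}u)\le C\sqrt{uV}.$$

It remains to bound $\mathfrak h$ from below. Lemma 4.1(i) gives $\mathfrak h\ge c$. Now use (5.1) with $k=1$. Let $g$ be the average of $p_{0,1}(Z_0,\cdot)$ and the point mass at the vertex that follows $Z_0$ on the geodesic to $Z_u$ (at $Z_0$ if $Z_u=Z_0$).

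Given $Z_1\ne Z_0$, that vertex equals $Z_1$ with probability at least $q$. Also $\mathbb E[\xi_1;Z_1=Z_0]\le1/e$. Hence $\mathbb E\Psi_{1,u}\le(1-q)\mathbb E\xi_1+2$, that is,
$$\mathbb EI_{0,u}\ge\mathbb EI_{1,u}+q\,\mathbb E\xi_1-2.$$
Iterating over both colours gives $\mathfrak h\ge qH-4$. Together with $\mathfrak h\ge c$, this proves $\mathfrak h\ge cH$. $\square$

### 5.3 Proof of Proposition 3.3

Put $\gamma_1=\gamma_0/2$, and call a step *long* if its probability is below $n^{-\gamma_1}$. Let $\mu$ be the expected number of long steps in a round. Then
$$V\le\gamma_1H\log n+9\mu\log^2n+o(1),$$
so $\mu\ge\gamma_0/(20K)$ for large $n$.

Let $r=\lceil2/\gamma_1\rceil$ and consider $3r$ consecutive periods of $w=\lfloor\ell/(3r)\rfloor$ rounds. For $1\le j\le r$, let $A_j$ be the event that period $3j-1$ contains a long step, and that the endpoint of the first one is not revisited until period $3j$ has ended.

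The number of long steps in a period has mean $w\mu$, which is bounded below, and variance at most $Cw\mu$. The second moment method and Lemma 4.1(ii) bound $\mathbb P(A_j)$ from below. The events $A_j$ are separated by gaps of $w\to\infty$ rounds. By Lemma 4.3, their intersection $A$ therefore has probability at least some constant $3\gamma'>0$.

The first period is also a gap, so
$$\mathrm{Var}\,\mathbf P_o(A)=\mathrm{Cov}(\mathbf P_o(A),\mathbf 1_A)\to0.$$
Thus $\mathbf P_o(A)\ge2\gamma'$ w.h.p.

On any quasi-tree, some long step ends at an already visited vertex with probability at most $(2\ell+1)^2n^{-\gamma_1}=o(1)$. Some vertex is revisited after more than $2w$ steps with probability at most $C\ell\rho^{2w}=o(1)$. Outside these events, $A$ implies that $r$ long steps end at cut times, hence on the geodesic from $o$ to $Z_{2\ell}$.

For a fixed $z$, the probability that this happens with $Z_{2\ell}=z$ is at most
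$$\big(2\ell(2\ell+1)n^{-\gamma_1}\big)^r\le n^{-2+o(1)}.$$
At most $n$ vertices $z$ satisfy $p_{0,2\ell}(o,z)\ge1/n$. Hence $\mathbf P_o(I_{2\ell}>\log n)\ge\mathbf P_o(A)-o(1)$. $\square$

## 6 From the quasi-tree to the finite chain

### 6.1 Coupling and sequential generation

A *family* consists of a *leader* and $N$ *followers*. The leader is a walk, possibly of length zero, that finishes at the end of a round. The followers run independently from its endpoint for $\ell'$ rounds. Let $u=2(\ell'+s)$, with $s=0$ in part (i). This will bound the length of the leader plus that of a follower.

We reveal $\sigma$ one pair of labels at a time. A label is *paired* if its partner has been revealed. Some unpaired labels may be *reserved*, and the others are *free*.

Reveal the walks of a family one after the other, step by step. Copy each step, with its mark, in a quasi-tree whose labels are drawn when first needed. When a copy reaches a new vertex by a step of colour $i$, the label $y$ of colour $i$ is imposed. Draw the second label as follows.

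- If $y$ is not free, take an independent uniform label.
- If $y$ is free, toss a coin whose success probability is the proportion of unpaired labels of the other colour. On success, reveal the partner of $y$, use it as the second label, and call the vertex *accepted*. On failure, take a uniform paired label.

In each case the second label is uniform given the past, and $\sigma$ remains uniform among the extensions of the revealed pairs.

A walk is *stopped* when its copy reaches a vertex that is not accepted. If the leader is stopped, so are the followers. Nothing more is revealed about stopped walks, and their copies are completed with independent randomness once the whole family has been treated.

Given the past, the copies thus form a family on a new copy of $\mathcal G$. A walk that is not stopped is the image of its copy. Accepted vertices represent distinct states, even across families.

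**Lemma 6.1.** *Suppose at most $Y$ labels are not free when a family starts. Then a given follower, or its leader, is stopped by this rule with probability at most $C(uY+Nu^4)/n$.*

*Proof.* A vertex that is not accepted either has a label that was not free at the start, or shares a label with another vertex visited by the family. By stationarity, the first possibility contributes at most $CuY/n$.

By Lemma 4.3, any two positions in the family are the ends of a walk of length $w\le2u$ with fixed colours. It suffices to show that these ends are distinct and share their label of colour $i$ with probability at most $w(w+1)/n$.

List the blocks of colour $i$ that the walk discovers, other than its initial one. There are at most $w$. The walk always re-enters a block through the vertex where it left it. So the labels visited in each listed block can be read from an independent stationary $Q_i$-chain. The event requires the initial label to equal one of the first $w+1$ terms of one of these $w$ chains. Each term is uniform and independent of that label. $\square$

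### 6.2 Counting endpoints: proof of Proposition 3.4(i)

Below, the *position* of a follower is its position after $\ell$ rounds. For a family, define two counts:

- $U_+$ is the number of followers that realise $\mathcal C$ or share their position with another follower.
- $U_-$ is the number of followers that realise $\mathcal C$, plus the number of distinct positions of the others.

On $\mathcal G$ we have
$$\mathbb P\big(U_\pm>(b+2\eta)N\big)\le p_\pm+N/(\eta n)+o(1).\tag{6.1}$$
To see this, condition on the environment seen from the end of the leader, which has the law of $\mathcal G$. Except with probability $p_\pm+o(1)$, at most $(b+\eta)N$ followers realise the event inside the definition of $p_\pm$. For $U_-$, the remaining followers occupy vertices of probability at least $1/(\eta N)$, and there are at most $\eta N$ of those. For $U_+$, a follower at a vertex of probability below $1/n$ shares it with probability at most $N/n$, and Markov's inequality applies.

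Fix one of the two signs. Call a coupled family *successful* if its copy has $U_\pm\le(b+2\eta)N$ and at most $\eta N$ followers are stopped.

Now fix $\sigma$, a set $E$, and the endpoint $z$ of a leader in the finite chain.

- If $z$ is not $E$-good, then with probability $1-O(1/(\eta^2N))$ at least $(b+4\eta)N$ followers realise $\mathcal C$ or have their position in $E$.
- If $z$ is not confined, then with probability $1-O(1/(\eta^2N))$ the finite family has $U_-\ge(b+4\eta)N$.

The first claim is Chebyshev's inequality. For the second, a follower with $I_{2\ell}>\log(2N)$ is alone at its position with conditional probability at least $1/2$, so $\mathbf EU_->(b+5\eta)N$. Each follower changes $U_-$ by at most one, so its variance is at most $N$.

When the relevant outcome occurs, we say that the family *detects* $z$. Success and detection interact as follows.

> **(∗)** For the sign $-$, a successful family does not detect. For the sign $+$, a successful family that detects has at least $\eta N$ accepted vertices representing states of $E$.

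Indeed, the finite value of $U_-$ exceeds that of the copy by at most the number of stopped followers. For the sign $+$, discard the stopped followers and those counted in the copy's $U_+$. At least $\eta N$ of the detecting followers remain, and their positions are distinct and lie in $E$.

To prove (i), use one family with a leader of length zero. Its root is accepted, with labels $x$ and $\sigma x$. By (6.1) and Lemma 6.1, the family is successful with probability at least $1-p_\pm-1/\ell-o(1)$.

If $(\sigma,x)$ violates the conclusion, choose a violating set $E$, for the sign $+$, before sampling the followers. They detect $x$ with probability $1-o(1)$. By (∗), detection excludes success. $\square$

### 6.3 Leaving small sets

**Lemma 6.2.** *There are constants $q_0>0$ and $C$ such that, with $s_0=\lceil C\Lambda\rceil$, the following holds w.h.p. For all $x$ and all $S$ with $|S|\le\log^5n$, the chain $Z$ started at $x$ leaves $S$ within $s_0$ steps with probability at least $q_0$.*

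*Proof.* Let $\kappa_0$ be a small constant. If $\kappa\ge\kappa_0$, Proposition 3.1 gives $\mathbf P_x(Z_{s_0}\in S)\le|S|(1/n+C\rho^{s_0})\le1/2$. Assume from now on that $\kappa<\kappa_0$.

Join two states in colour $i$ if the corresponding step has probability at least $\log^{-6}n$. These two graphs have degrees at most $D=\log^6n$. The walk uses a non-edge between distinct states of $S$ during $s_0$ steps with probability $o(1)$.

For a set $F$, let $n_i(F)$ count the components induced on $F$ in colour $i$. In a graph of maximum degree at most $D$, at most $n^j(2eD)^k$ sets of size $k$ induce $j$ components. So the expected number of sets of size $k$ with $n_1(F)+n_2(F)<k$ is at most
$$k^2n^{k-1}(2eD)^{2k}\Big/\binom nk\le k^2(4e^2D^2k)^k/n.$$
Hence w.h.p. there is no such set with $k\le\sqrt{\log n}$.

Consider $2s_0+2$ paths of length $s_0$ from $x$ to $y$, each step of which follows an edge of its colour or stays put. Their union $F$ has at most $\sqrt{\log n}$ states. Form the multigraph whose nodes are the components of $F$ in the two colours and whose edges are the states of $F$. It is connected and has no more edges than nodes, so it has at most one cycle.

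The homotopy class of each path is therefore given by a winding number in $[-s_0,s_0]$. Two of the paths are homotopic, so their lifts to the covering quasi-tree have the same endpoint. It follows that the lifts of all such paths from $x$ into $S$ have at most $(2s_0+1)|S|$ endpoints.

On any quasi-tree, Lemma 4.1(i) bounds the expected number of returns to a vertex. So the walk visits at least $cs_0$ distinct vertices on average. Each first visit is a cut time with probability at least $q$. Hence, for a constant $c'>0$, with probability at least $c'$ the geodesic to $Z_{s_0}$ has at least $c's_0$ steps.

To reach a given endpoint that far away, the walk must enter at least $c's_0/2-1$ prescribed vertices, in order, by steps of the colour that attains $\kappa$. This has probability at most $2^{s_0}\kappa^{c's_0/2-1}$. Altogether, the probability of staying in $S$ is at most
$$1-c'+o(1)+(2s_0+1)(\log^5n)\,2^{s_0}\kappa^{c's_0/2-1}.$$
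This is at most $1-c'/2$ when $\kappa_0$ is small and $C$ is large. $\square$

### 6.4 Arbitrary starting states: proof of Proposition 3.4(ii)

Fix $x$. Choose a large constant $L=L(\eta)$, and choose the constant in $s$ so that $2s\ge s_0+L$. We sample $m$ families whose leaders make $2s$ steps from $x$, revealing them in three stages.

**Exploration.** Reveal $\sigma x$. Suppose there is an unpaired label at which the walk from $x$ first leaves the revealed states, within $s_0$ steps, with probability above $m^{-2}$. Reveal its partner, and repeat as long as possible.

Each added state is visited within $s_0$ steps with probability above $m^{-2}$. So the final set $S$ has at most $1+s_0m^2\le\log^5n$ states. We continue on the event that the exit probability is at least $q_0$. This event depends only on the revealed pairs, and it holds for all $x$ under the conclusion of Lemma 6.2.

**Reservation.** Run each leader until it leaves $S$ or has made $s_0$ steps. If it exits at a label not yet reserved, reserve that label for it. This happens with conditional probability at least $q_0-1/m$. So there are at least $q_0m/2$ reservations, except with probability $e^{-cm}$.

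**Coupling.** Treat these leaders in turn. If the reserved label is still unpaired, treat it as free and couple the rest of the family as in Section 6.1, with the exit state as root. We also stop any walk whose copy returns to the root. The copies then use only one branch, so the root's label in the other block can be taken independent and uniform.

A reservation is lost only when it is drawn as a second label. There are at most $CmNu$ draws, and each hits a reserved label with conditional probability at most $m/n$. By the bound on $N$, at most $q_0m/4$ reservations are lost, except with probability $e^{-cm}$.

The copy of a leader avoids the root with probability at least $q$. A follower starts at least $L$ steps after the root, so it visits the root with probability at most $C\rho^L$. Apply Lemma 6.1 with $Y=CmNu$, together with (6.1). Given the past, a coupled family succeeds with probability at least
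$$q-p_\pm-C(\rho^L+mNu^4/n)/\eta-o(1)\ge q/2,$$
provided $p_\pm\le q/4$ and $L,C(\eta)$ are large. Put $q_1=q_0q/128$. Except with probability $e^{-cm}$, at least $8q_1m$ families are successful.

Now suppose that $\sigma$ satisfies the conclusion of Lemma 6.2 but violates (ii) at $x$. For the sign $+$, choose a violating set $E$ before sampling. Given $\sigma$, with probability at least $1/2$, at most $4q_1m$ leaders end at an $E$-good (respectively confined) state, and all the other families detect.

On this event fewer than $8q_1m$ families are successful. Otherwise $4q_1m$ families would both succeed and detect. By (∗), this is impossible for the sign $-$, and it gives $|E|\ge4q_1\eta mN$ for the sign $+$.

Such permutations $\sigma$ therefore have probability at most $2e^{-cm}=o(1/n)$. A union bound over $x$ finishes the proof. $\square$

## 7 Expansion: proof of Proposition 3.1

Give each step $x\to x'$ of $Q_i$ a sign $\chi$. We consider two settings.

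- In the *unsigned* setting, $\chi=1$, and $\phi$ ranges over $\{0,1\}$-valued functions with support of size at most $n/2$.
- In the *signed* setting, $\chi$ is $-1$ to the power of the number of jumps in the step, and $\phi$ ranges over all $\{0,\pm1\}$-valued functions.

In both settings the law of a signed step is symmetric in $x,x'$. Write $|\phi|$ for the size of the support, and put
$$\mathrm{cost}_i(\phi)=\sum_x\Pr\big(\phi(x')\ne\chi\phi(x)\big).$$

**Lemma 7.1.** *There is a constant $\eta>0$ such that w.h.p., in both settings and for all $\phi$,*
$$\mathrm{cost}_1(\phi)+\mathrm{cost}_2(\phi\circ\sigma^{-1})\ge\eta|\phi|.$$

*Proof.* In the signed setting, a step of $Q_2$ has sign $-1$ with probability at least $\delta$. So a function with the same nonzero value at more than $(1-\delta/4)n$ points has $\mathrm{cost}_2\ge\delta n/2$. Discard these functions.

Fix the numbers $k_+,k_-$ of values $\pm1$, and put $k=k_++k_-\ge1$. Let $\mathcal H$ be $n$ times the entropy of $(k_+/n,k_-/n,1-k/n)$. In all remaining cases $\mathcal H\ge ck\log(en/k)$.

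Let $\mathcal L_i$ be the set of functions with these counts and $\mathrm{cost}_i\le\eta k$. If it is nonempty, let $\Phi$ be uniform on it. We write $\mathrm{Ent}$ for Shannon entropy. By concavity, $\sum_x\mathrm{Ent}(\Phi(x))\le\mathcal H$.

By (2.1), there is a constant $r$ such that the $r$-step $Q_i$-walk from any $x$ visits at least $k_i$ other points with probability at least $0.99$. Given this signed walk, let $p_x$ be the probability that $\Phi$ violates $\Phi(y')=\chi\Phi(y)$ along one of its steps. Counting measure is stationary, so $\sum_x\mathbb Ep_x\le r\eta k$. For every $y$ on the walk, Fano's inequality gives
$$\mathrm{Ent}(\Phi(x)\mid\Phi(y))\le p_x\log(2e/p_x).$$

Apply the chain rule in an independent uniform order of $[n]$. The point $x$ precedes all the other points of its walk with probability at most $1/(k_i+1)+0.01$. By concavity, for small $\eta$,
$$\log|\mathcal L_i|\le\Big(\frac1{k_i+1}+0.01\Big)\mathcal H+r\eta k\log\frac{2en}{r\eta k}\le\Big(\frac1{k_i+1}+0.02\Big)\mathcal H.$$

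By Stirling's formula, at least $ce^{\mathcal H}/k$ functions have the given counts, and $\phi\circ\sigma^{-1}$ is uniform among them. Since $\frac12+\frac13+0.04<\frac78$, some $\phi\in\mathcal L_1$ has $\phi\circ\sigma^{-1}\in\mathcal L_2$ with probability at most $Cke^{-\mathcal H/8}$. Finally, $\sum_{k\le n}k^2e^{-ck\log(en/k)}\to0$. $\square$

For a real function $f$, put $\phi_t=\mathrm{sgn}(f)\mathbf 1_{f^2>t}$. Then $\int_0^\infty|\phi_t|\,dt=\|f\|^2$, and
$$\int_0^\infty\mathbf 1_{\phi_t(x')\ne\chi\phi_t(x)}\,dt\le|f(x')-\chi f(x)|\,\big(|f(x)|+|f(x')|\big).$$
Lemma 7.1 and Cauchy–Schwarz give
$$\sum_{i}\sum_x\mathbb E\big(f(x')-\chi f(x)\big)^2\ge c\|f\|^2,\tag{7.1}$$
where the steps follow $Q_1$ and $Q_2^\sigma$. In the signed setting this holds for all $f$. In the unsigned setting, apply the argument to the positive and negative parts of $f$ minus a median. This gives (7.1) for all $f$ of zero sum, and Lemma 2.1 proves (i).

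For (ii), let $L_i^+$ be the signless Laplacian, with quadratic form $\frac12\sum c_i(x,y)(f(x)+f(y))^2$. The signed kernels are $(\mathrm{Id}+L_1^+/a)^{-1}$ and $\mathrm{Id}-L_2^+/a$. Since $1-(1+y)^{-1}\le y$ for $y\ge0$, inequality (7.1) yields
$$\sum_{x,y}c^*(x,y)(f(x)\mp f(y))^2\ge ca\|f\|^2,$$
where $f$ has zero sum in the case of the upper sign.

The left side is also at least $\langle|f|,L_1|f|\rangle$. By the definition of $t_{\rm loc}$, it is therefore at least $(c/t_{\rm loc})\sum_xc^*(x)f(x)^2$. The two signs bound the two ends of the spectrum of $P$. $\square$

## 8 Superpositions of graphs

### 8.1 Proof of Corollary 1.3

The assumptions on degrees and components give (H), with a smaller constant. They also give $\theta\asymp t_{\rm loc}\asymp\theta^+$. Before a ring, the walk makes on average $O(\theta)$ choices, each among at most $\Delta_1+1$ options. Hence
$$H^+\le C\big(\theta\log(2\Delta_1)+\log(2\Delta_2)\big).\tag{8.1}$$
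For $x\ne y$, the resolvent equation gives
$$(a+c_1(y))Q_1(x,y)=\sum_zQ_1(x,z)c_1(z,y)\le\alpha.$$
So the off-diagonal entries of $Q_i$ are at most $C/\Delta_i$, for both $i$. With (2.1), this gives $\log(2\Delta_i)\le CH^+$.

**The second moment.** We claim that
$$V\le CHH^+.\tag{8.2}$$
For $Q_2$ this is clear, since its nonzero entries are at least $c/\Delta_2$.

For $Q_1$, put $D(x,y)=-\log Q_1(x,y)$. We have $Q_1(x,y)=F(x,y)Q_1(y,y)$, where $F(x,y)$ is the probability of hitting $y$ before the ring, and $Q_1(x,y)\ge F(x,z)Q_1(z,y)$. Three facts follow:

- $D$ is symmetric and satisfies the triangle inequality.
- $D(x,x)=\min_yD(x,y)\le H^+$.
- $D(x,\cdot)$ changes by at most $J=\log(C\Delta_1)$ along an edge.

Start the walk at $x$, so that $\xi_1=D(x,Z_1)$, and fix $\lambda\ge2H^+$. Let $A$ be the event that $D(x,\cdot)$ exceeds $\lambda$ before the ring. At the first such time its value is at most $\lambda+J$. The $D$-distance from that position to $Z_1$ has conditional mean at most $H^+$. Therefore
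$$\mathbf E_x(\xi_1-\lambda-J)_+\le H^+\mathbf P_x(A)\le2H^+\mathbf P_x(\xi_1>\lambda-2H^+).$$
Integrating over $\lambda$ gives $\mathbf E_x(\xi_1-J-2H^+)_+^2\le4H^+\mathbf E_x\xi_1$. As $J\le CH^+$, we obtain $\mathbf E_x\xi_1^2\le CH^+\mathbf E_x\xi_1$. Averaging over $x$ proves (8.2).

**The parameter $\Lambda$.** We claim that
$$\Lambda=O(1)\quad\text{or}\quad\Lambda H^+=O\big(\sqrt{\log n}\,(\log\log n)^2\big).\tag{8.3}$$
If $\max_i\Delta_i\ge(\log n)^{1/4}$, the bound on off-diagonal entries gives $\Lambda=O(1)$. If this fails and $\theta\le\sqrt{\log n}$, then (8.1) gives the second alternative.

In the remaining case $G_1$ is connected, $\theta>\sqrt{\log n}$ and $\Delta_1<(\log n)^{1/4}$. Fix $y$ and let $f=Q_1(y,\cdot)$, so that $\langle f,(a+L_1)f\rangle=af(y)$. Take a connected set of $r=\lceil(\log n)^{1/8}\rceil$ vertices containing $y$.

If $f\ge f(y)/2$ on this set, then $f(y)\le2/r$. Otherwise $f$ drops by $f(y)/2$ along a path of fewer than $r$ edges. Then $af(y)\ge\delta\alpha f(y)^2/(4r)$, so $f(y)\le Cr\Delta_1/\theta$. In both cases $\max f=f(y)\le C(\log n)^{-1/8}$, and $\Lambda=O(1)$.

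**Conclusion.** Here $\Lambda\theta^+/t_*\asymp\Lambda H/\log n$ and $t_{\rm loc}/t_*\asymp H/\log n$. Part (i) follows from Theorem 1.2 and (8.3). Part (ii) follows from Theorem 1.2 and (8.1)–(8.3). $\square$

### 8.2 Proof of Proposition 1.4

Let $n$ be a multiple of 6, and let the second network be a perfect matching with unit conductances. Choose $\Delta$ with $3\mid\Delta+1$ and $\log\Delta\sim M'\log n/\log\log n$. In the first network, put about half of the vertices in cliques of size $\Delta+1$ with conductances $1/\Delta$. Put the others in triangles with conductances $1/2$.

Then (H) holds with $\delta=1/2$, the law $\pi$ is uniform, and $\theta\asymp t_{\rm loc}\asymp1$. We also have $H\asymp H^+\asymp\log\Delta$ and $V\asymp\log^2\Delta$. So (a) holds, $\Lambda H^+=O(\log n)$, and $t_*\le C\log\log n/M'$.

Let $r=\lfloor\frac14\log\log n\rfloor$. From an unexplored triangle, explore the ball of radius $r$ around one vertex in the superposed graph, giving up if a clique is met. An attempt reveals $O((\log n)^{1/3})$ pairs of $\sigma$. As long as $o(n)$ pairs are known, each new vertex reached through the matching lies in a triangle with conditional probability at least $1/3$.

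An attempt therefore succeeds with conditional probability $n^{-o(1)}$, and w.h.p. one of $\sqrt n$ attempts succeeds. From the centre of that ball, $X_r$ is supported on $o(n)$ states. Hence $\max_xt_{\rm mix}(x,1/2)\ge r\ge Mt_*$ for large $M'$. $\square$
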